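\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cD}{\mathcal{D}_{Z,T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Lie}{\pounds}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\dl}{\boldsymbol{\delta}}
\newcommand{\lu}{\frac{\dl\ell}{\dl u}}
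\newcommand{\la}{\frac{\dl\ell}{\dl a}}

\title{\textbf{\Large A short proof of the Lie chain rule and the variational\\ principles for fluids on rough paths}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The key result in the variational theory of fluids on geometric rough paths, due to Crisan, Holm, Leahy and Nilssen \cite{CHLN}, is a Lie chain rule for the pull-back and push-forward of a rough path of tensor fields by a rough flow. Their proof combines a scalar It\^o--Wentzell formula, a rough transport equation for the inverse flow, and an induction over tensor types. We give a proof that needs none of these. Pull-back and push-forward are smooth functions of the pair formed by a diffeomorphism and a tensor field, and the Lie chain rule is the ordinary chain rule for these two functions. All tensor types and all H\"older indices $\alpha\in(\frac13,1]$ are treated at once. The same chain rule, applied to bilinear maps, also shortens the proofs of the Clebsch and Hamilton--Pontryagin variational principles.
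\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to show that the transport calculus for fluids on geometric rough paths is a special case of the ordinary chain rule.

In the geometric description of an ideal fluid, the motion is a curve $\eta_t$ of diffeomorphisms of a manifold $M$, selected by Hamilton's principle \cite{Arn,EM,HMR}. Mass, heat and momentum are tensor fields on which this curve acts. If $\dot\eta_t=u_t\circ\eta_t$, the material and spatial descriptions are linked by the identity
\begin{equation}\label{eq:classical}
\partial_t(\eta_t^*\tau_t)=\eta_t^*(\partial_t\tau_t+\Lie_{u_t}\tau_t).
\end{equation}
Holm \cite{Holm} extended the variational theory to flows with Stratonovich noise, and Crisan, Holm, Leahy and Nilssen \cite{CHLN} extended it to flows driven by a geometric rough path. They single out the rough counterpart of \eqref{eq:classical}, the \emph{Lie chain rule} \cite[Theorem 3.3]{CHLN}, as their key result.

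Formulas of this kind go back to Kunita \cite{Kun}. Semimartingale versions for time-dependent forms and tensors are proved in \cite{BHLT,BT}. For scalar fields and rough drivers the pull-back formula is the rough It\^o--Wentzell formula \cite{KZ,CCM,CLR}, which Dause, Friz, Jentzen and Song \cite{DFJS} recently derived from a composition rule for controlled fields. The only proof we know for general tensors and rough drivers is that of \cite[Section 5.2]{CHLN}. It begins with a space--time expansion of a scalar field in a chart. It then treats vector fields, using a rough transport equation for the inverse flow, then one-forms, and finally general tensors by induction. The push-forward requires a parallel argument.

We start instead from the reason why \eqref{eq:classical} is true: it is the chain rule for the map $(\eta,\tau)\mapsto\eta^*\tau$. In the $C^\infty$ topology this map is smooth, and so is $(\eta,\tau)\mapsto\eta_*\tau$. Their first derivatives are given by the definition of the Lie derivative. It therefore suffices to regard $(\eta_t,\tau_t)$ as a single controlled path in a Fr\'echet space. The two maps are neither globally defined nor bounded, as the chain rule in \cite[Appendix A]{CHLN} would require. This does no harm, because a path has compact range.

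Treating a flow as one solution of an equation on a space of maps is an idea of Ebin and Marsden \cite{EM}, developed for stochastic flows by Elworthy \cite{Elw}. The closest precedents for our argument are \cite{MMS,BMS}, where It\^o's formula is applied to the composition map on Sobolev diffeomorphism groups to relate the Lagrangian and Eulerian forms of a stochastic Euler equation.

\paragraph{The contents of this paper.}
\begin{itemize}
\item Section \ref{sec:Lie} states the Lie chain rule, Theorem \ref{thm:Lie}, in the full generality of \cite{CHLN}.
\item Section \ref{sec:var} states the Clebsch and Hamilton--Pontryagin principles.
\item Section \ref{sec:proofs} gives the proofs. The proof of Theorem \ref{thm:Lie}, in Section \ref{proof:Lie}, can be read without Section \ref{sec:var}.
\end{itemize}
Appendix \ref{app:notation} fixes notation and states the textbook facts that we use. Appendix \ref{app:flow} checks that the equation defining a rough flow has the same meaning pointwise and in $C^\infty$. No result of \cite{CHLN} is used in any proof.

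\paragraph{Contributions of this paper.}
The theorems are those of \cite{CHLN}, and our two tools, the rough chain rule and the smoothness of the action of diffeomorphisms, are classical. The contribution is the observation that these tools suffice.
\begin{itemize}
\item The Lie chain rule follows from one Taylor expansion, the one that proves the ordinary chain rule. The rough It\^o--Wentzell formula for smooth fields along the flow, and the transport equation for the inverse flow, become special cases instead of inputs.
\item The variational principles of \cite{CHLN}, like the recent ones of \cite{HL}, rest on a rough fundamental lemma of the calculus of variations. In \cite[Appendix B.3]{CHLN} it is proved by two successive approximations of the test function. We reduce it to the classical lemma of du Bois-Reymond by one integration by parts.
\end{itemize}
We keep to the $C^\infty$ setting of \cite[Theorem 3.3]{CHLN} and do not address the finite spatial regularity studied in \cite{BT,DFJS}.

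\section{The Lie chain rule for geometric rough paths}\label{sec:Lie}

Let $\bZ$ be an $\R^K$-valued geometric rough path on $[0,T]$ with H\"older index $\alpha\in(\frac13,1]$, and let $M$ be a compact smooth manifold without boundary. We write $\Diff$ for its smooth diffeomorphisms, $\fX_{C^\infty}$ for its smooth vector fields, and $\cT$ for its smooth tensor fields of an arbitrary fixed type $(l,k)$. The remaining notation is collected in Appendix \ref{app:notation}.

\begin{definition}[Rough flow]\label{def:flow}
Let $u\in C^\alpha_T(\fX_{C^\infty})$ and $\xi\in C_T^\infty(\fX_{C^\infty}^K)$. A \emph{rough flow with coefficients $(u,\xi)$} is a family $\eta_{ts}\in\Diff$, $0\le s\le t\le T$, which is $\alpha$-H\"older in $t$ for the $C^\infty$ topology and whose trajectories solve
\begin{equation}\label{eq:flow}
\rmd\eta_{ts}X=u_t(\eta_{ts}X)\,\rmd t+\xi_t(\eta_{ts}X)\,\rmd\bZ_t,\qquad \eta_{ss}X=X\in M.
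\end{equation}
\end{definition}

This is the object denoted $\operatorname{Flow}(u,\xi,\bZ)$ in \cite{CHLN}; see \cite[Chapter 11]{FV} for the general theory. As in \cite{CHLN}, the flow is a datum of the next theorem. We use nothing about it beyond Definition \ref{def:flow}.

\begin{theorem}[Rough Lie chain rule {\cite[Theorem 3.3]{CHLN}}]\label{thm:Lie}
Let $\eta$ be a rough flow with coefficients $(u,\xi)$. Let $\tau_0\in\cT$, $\pi\in C_T(\cT)$, $(\gamma,\gamma')\in\cD(\cT^K)$, and
\[
\tau_t=\tau_0+\int_0^t\pi_r\,\rmd r+\int_0^t\gamma_r\,\rmd\bZ_r .
\]
Then the following identities hold in $\cT$ for all $0\le s\le t\le T$:
\begin{align}
\eta_{ts}^*\tau_t&=\tau_s+\int_s^t\eta_{rs}^*(\pi_r+\Lie_{u_r}\tau_r)\,\rmd r+\int_s^t\eta_{rs}^*(\gamma_r+\Lie_{\xi_r}\tau_r)\,\rmd\bZ_r,\label{eq:pull}\\
\eta_{ts*}\tau_t&=\tau_s+\int_s^t\big(\eta_{rs*}\pi_r-\Lie_{u_r}\eta_{rs*}\tau_r\big)\,\rmd r+\int_s^t\big(\eta_{rs*}\gamma_r-\Lie_{\xi_r}\eta_{rs*}\tau_r\big)\,\rmd\bZ_r.\label{eq:push}
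\end{align}
The rough integrands are controlled in $\cT$, with the Gubinelli derivatives \eqref{eq:Gub} when $\alpha\le\frac12$.
\end{theorem}
\begin{proof}
This is proved in Section \ref{proof:Lie}.
\end{proof}

\begin{remark}[Reynolds and Kelvin theorems]
Integrating \eqref{eq:pull} over a compact oriented submanifold, with $\tau$ a differential form, gives the rough Reynolds transport theorem. For the circulation theorem, write $\eta_t=\eta_{t0}$ and $\Lie_{\rmd x}=\Lie_u\,\rmd t+\Lie_\xi\,\rmd\bZ$. Suppose that a smooth one-form density $m$ and a smooth density $D$ satisfy $\rmd m+\Lie_{\rmd x}m=f\,\rmd t$ and $\rmd D+\Lie_{\rmd x}D=0$, with $D_0$ nowhere zero. Then \eqref{eq:pull} reads $\eta_t^*m_t=m_0+\int_0^t\eta_r^*f_r\,\rmd r$ and $\eta_t^*D_t=D_0$. Dividing, and integrating over a loop $c$, gives
\[
\oint_{\eta_t(c)}\frac{m_t}{D_t}=\oint_c\frac{m_0}{D_0}+\int_0^t\oint_{\eta_r(c)}\frac{f_r}{D_r}\,\rmd r .
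\]
\end{remark}

\section{Variational principles for geometric rough paths}\label{sec:var}

We adopt the setting of \cite[Section 2]{CHLN}. Now $M$ is oriented, $\xi$ does not depend on time, and $A$ is a direct sum of tensor and form bundles. Let $\fX$, $\fA$, $\fX^\vee$, $\fA^\vee$ be Fr\'echet spaces of vector fields, sections of $A$, one-form densities and $A^*$-valued densities, respectively. Each contains the smooth sections continuously and densely, and embeds in the distributions. The integration pairings on $\fX^\vee\times\fX$ and $\fA^\vee\times\fA$ are assumed to be continuous, as is the bilinear map $\diamond:\fA^\vee\times\fA\to\fX^\vee$ defined by
\[
\langle\lambda\diamond a,v\rangle=-\langle\lambda,\Lie_va\rangle .
\]
For incompressible flow, all vector fields are taken divergence-free (or divergence- and harmonic-free), and $\fX^\vee$ is replaced by the corresponding quotient. The proofs are unchanged.

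\begin{assumption}\label{asm}
The Lagrangian $\ell:\fX\times\fA\to\R$ has functional derivatives $\lu(u,a)\in\fX^\vee$ and $\la(u,a)\in\fA^\vee$. That is, for smooth $\dl u$ and $\dl a$,
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}\ell(u+\epsilon\dl u,a+\epsilon\dl a)=\Big\langle\lu,\dl u\Big\rangle+\Big\langle\la,\dl a\Big\rangle .
\]
Each term on the right is the limit of its values along any sequence of smooth pairs tending to $(u,a)$.
\end{assumption}

These are parts (i) and (ii) of \cite[Assumption 2.2]{CHLN}; part (iii) is not needed. Both principles lead to the momentum equation
\begin{equation}\label{eq:mom}
\rmd m+\Lie_um\,\rmd t+\Lie_\xi m\,\rmd\bZ=\la\diamond a\,\rmd t,\qquad m:=\lu(u,a).
\end{equation}

\subsection{The Clebsch variational principle}

Consider triples $(u,a,\lambda)\in C^\alpha_T(\fX)\times\cD(\fA)\times\cD(\fA^\vee)$ for which $\Lie_ua$ and $\Lie_u^*\lambda$ are $\alpha$-H\"older, and $\Lie_\xi a$ and $\Lie_\xi^*\lambda$ are controlled, in $\fA$ and $\fA^\vee$ respectively. Here $\Lie_v^*$ is the adjoint of $\Lie_v$, and $\xi$ need not be smooth. The action is
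\[
S^{Clb}(u,a,\lambda)=\int_0^T\ell(u,a)\,\rmd t+\int_0^T\langle\lambda,\rmd a+\Lie_ua\,\rmd t+\Lie_\xi a\,\rmd\bZ\rangle .
\]
A variation is a curve $(u+\epsilon\dl u,a+\epsilon\dl a,\lambda+\epsilon\dl\lambda)$ of such triples, where the directions are smooth in space and time and $\dl a_0=\dl a_T=0$. It leaves all Gubinelli derivatives unchanged.

\begin{remark}[Conventions for non-smooth fields]\label{rem:conv}
Three conventions are used tacitly in \cite[Section 5.1]{CHLN}. We adopt them explicitly for Theorem \ref{thm:Clebsch}.
\begin{enumerate}[(a)]
\item The drift $t\mapsto\la(u_t,a_t)$ is continuous in $\fA^\vee$, so that the product rule applies to it.
\item The relation $\langle\Lie_\xi^*\lambda,\dl a\rangle=\langle\lambda,\Lie_\xi\dl a\rangle$ is an identity of controlled paths.
\item For smooth fields we shall verify the familiar equivariance of $\diamond$,
\begin{equation}\label{eq:equiv}
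\Lie_v(\lambda\diamond a)=\lambda\diamond\Lie_va-\Lie_v^*\lambda\diamond a .
\end{equation}
For non-smooth fields the left side means the right side, which is its limit along any smooth approximation for which the four factors converge. Its Gubinelli derivative is the one given by the product rule.
\end{enumerate}
\end{remark}

\begin{theorem}[Clebsch principle {\cite[Theorem 2.5]{CHLN}}]\label{thm:Clebsch}
A triple $(u,a,\lambda)$ is critical for $S^{Clb}$ if and only if it satisfies \eqref{eq:mom} and
\begin{equation}\label{eq:Clebsch}
m=\lambda\diamond a,\qquad \rmd a=-\Lie_ua\,\rmd t-\Lie_\xi a\,\rmd\bZ,\qquad \rmd\lambda=\Big(\Lie_u^*\lambda+\la\Big)\rmd t+\Lie_\xi^*\lambda\,\rmd\bZ .
\end{equation}
\end{theorem}
\begin{proof}
This is proved in Section \ref{proof:Clebsch}.
\end{proof}

\subsection{The Hamilton--Pontryagin variational principle}

Here $\fX=\fX_{C^\infty}$ and $\fA=\fA_{C^\infty}$, the fields $\xi$ and $a_0\in\fA$ are smooth, $\alpha\le\frac12$, and $\bZ$ is truly rough. Consider triples $(u,\eta,\lambda)$ in which $u\in C^\alpha_T(\fX)$, $\eta_t=\eta_{t0}$ is a rough flow with some coefficients $(v,\sigma)$, and $\lambda\in\cD(\fX^\vee)$, with $\Lie_u\lambda$ being $\alpha$-H\"older and $\Lie_\xi\lambda$ controlled in $\fX^\vee$. By true roughness $\eta$ determines $(v,\sigma)$, so we may define
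\[
S^{HP}(u,\eta,\lambda)=\int_0^T\big(\ell(u,a)+\langle\lambda,v-u\rangle\big)\,\rmd t+\int_0^T\langle\lambda,\sigma-\xi\rangle\,\rmd\bZ,\qquad a_t:=\eta_{t*}a_0 .
\]
The variations are $(u+\epsilon\dl u,\psi^\epsilon\circ\eta,\lambda+\epsilon\dl\lambda)$, where
\begin{equation}\label{eq:psi}
\partial_t\psi_t^\epsilon=\epsilon\,\dot w_t\circ\psi^\epsilon_t,\qquad\psi_0^\epsilon=\mathrm{id}.
\end{equation}
The directions $\dl u$, $\dl\lambda$ and the vector field $w$ are smooth in space and time, and $w_0=w_T=0$.

\begin{theorem}[Hamilton--Pontryagin principle {\cite[Section 3.3]{CHLN}}]\label{thm:HP}
A triple $(u,\eta,\lambda)$ is critical for $S^{HP}$ if and only if it satisfies \eqref{eq:mom} and
\[
m=\lambda,\qquad \rmd a=-\Lie_ua\,\rmd t-\Lie_\xi a\,\rmd\bZ,\qquad \rmd\eta=u\circ\eta\,\rmd t+\xi\circ\eta\,\rmd\bZ .
\]
\end{theorem}
\begin{proof}
This is proved in Section \ref{proof:HP}.
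\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of the rough Lie chain rule, Theorem \ref{thm:Lie}}\label{proof:Lie}

The first lemma is the ordinary chain rule. Its proof is the usual one (compare \cite[Chapter 7]{FH}), with compactness of the path in place of bounds on the map.

\begin{lemma}[Chain rule]\label{lem:chain}
Let $E,F$ be Fr\'echet spaces, $U\subset E$ open, $\Phi:U\to F$ smooth, and $Y$ a controlled path in $U$. Then $\Phi(Y)$ is controlled, with Gubinelli derivative $D\Phi(Y)Y'$. If $\rmd Y=b\,\rmd t+\sigma\,\rmd\bZ$, then
\begin{equation}\label{eq:chain}
\rmd\Phi(Y)=D\Phi(Y)b\,\rmd t+D\Phi(Y)\sigma\,\rmd\bZ .
\end{equation}
\end{lemma}
\begin{proof}
Fix $n\ge1$ and a continuous seminorm $q$ on $F$. The map $D^n\Phi$ is continuous and vanishes on the compact set $Y([0,T])\times\{0\}^n$. By homogeneity there is therefore a continuous seminorm $p$ on $E$ such that $Y_s+e\in U$ and $q\big(D^n\Phi(Y_s+e)(f,\dots,f)\big)\le p(f)^n$ for all $s$ and $f$, whenever $p(e)\le1$. With $h=t-s$, Taylor's formula gives
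\begin{equation}\label{eq:Taylor}
\Phi(Y_t)=\sum_{\nu<n}\frac1{\nu!}D^\nu\Phi(Y_s)(\delta Y_{st},\dots,\delta Y_{st})+O(h^{n\alpha}).
\end{equation}
The case $n=1$ shows that smooth maps preserve $\alpha$-H\"older paths, so $\Phi(Y)$ and $D\Phi(Y)Y'$ are $\alpha$-H\"older. The case $n=2$ then gives the first claim.

Let $\alpha\le\frac12$. The first claim, applied to $(y,e)\mapsto D\Phi(y)e$, shows that $D\Phi(Y)\sigma_j$ is controlled with derivative $G_{ij}=D\Phi(Y)\sigma'_{ij}+D^2\Phi(Y)(\sigma_i,\sigma_j)$. Since $\delta Y_{st}=\sigma_{i,s}\delta Z^i_{st}+O(h^{2\alpha})$ and $D^2\Phi$ is symmetric, \eqref{eq:geom} gives
\[
\tfrac12D^2\Phi(Y_s)(\delta Y_{st},\delta Y_{st})=D^2\Phi(Y_s)(\sigma_{i,s},\sigma_{j,s})\ZZ^{ij}_{st}+O(h^{3\alpha}).
\]
Inserting this and \eqref{eq:exp} into \eqref{eq:Taylor} with $n=3$, we find
\[
\Phi(Y_t)-\Phi(Y_s)=D\Phi(Y_s)b_s\,h+D\Phi(Y_s)\sigma_{j,s}\,\delta Z^j_{st}+G_{ij,s}\ZZ^{ij}_{st}+o(h).
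\]
For $\alpha>\frac12$ the same expansion, without the $\ZZ$ term, follows from $n=2$. By \eqref{eq:exp}, the integral of the right side of \eqref{eq:chain} has this expansion too. The two sides thus differ by a path whose increments are uniformly $o(h)$, and such a path is constant.
\end{proof}

The second lemma involves no rough paths. Embed $M$ in some $\R^N$, so that diffeomorphisms and vector fields are elements of the Fr\'echet space $\cE=C^\infty(M;\R^N)$. Let $\rho:\mathcal N\to M$ be a smooth retraction of an open neighbourhood of $M$. Diffeomorphisms are open among the smooth self-maps of $M$ \cite[Chapter 2]{Hir}, so
\[
\cU=\{f\in\cE:\ f(M)\subset\mathcal N,\ \rho\circ f\in\Diff\}
\]
is an open subset of $\cE$ containing $\Diff$. Define $P,Q:\cU\times\cT\to\cT$ by
\[
P(f,\tau)=(\rho\circ f)^*\tau,\qquad Q(f,\tau)=(\rho\circ f)_*\tau .
\]

\begin{lemma}[Derivative of the action]\label{lem:action}
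The maps $P$ and $Q$ are smooth. For $\phi\in\Diff$, $v\in\fX_{C^\infty}$ and $\tau,\kappa\in\cT$,
\begin{equation}\label{eq:DP}
DP(\phi,\tau)(v\circ\phi,\kappa)=\phi^*(\kappa+\Lie_v\tau),\qquad DQ(\phi,\tau)(v\circ\phi,\kappa)=\phi_*\kappa-\Lie_v\phi_*\tau .
\end{equation}
\end{lemma}
\begin{proof}
Smoothness is classical (compare \cite{Ham}), and we recall the reason. Put $\phi=\rho\circ f$. The point $y=\phi^{-1}(x)$ is continuous in $(f,x)$ because $M$ is compact. In coordinates, $(\phi^*\tau)(x)$ is a polynomial in $\tau(\phi(x))$ and $(T_x\phi)^{\pm1}$, while $(\phi_*\tau)(x)$ is a polynomial in $\tau(y)$ and $(T_y\phi)^{\pm1}$. Replace $(f,\tau)$ by $(f,\tau)+\sum_{\nu=1}^n\theta_\nu(f_\nu,\tau_\nu)$. By the inverse function theorem, both expressions are smooth in $(\theta,x)$ for small $\theta$, so all iterated directional derivatives exist in $\cT$. Each $(\theta,x)$-derivative at $\theta=0$ is a fixed smooth function of finitely many derivatives of $f,\tau,f_\nu,\tau_\nu$ at $x$, $\phi(x)$ or $y$. It is therefore jointly continuous in $x$ and these data. As $M$ is compact, $D^nP$ and $D^nQ$ are continuous.

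Let $e^{\epsilon v}$ be the flow of $v$. The curve $(e^{\epsilon v}\circ\phi,\tau+\epsilon\kappa)$ has velocity $(v\circ\phi,\kappa)$ at $\epsilon=0$. Along it, $P$ equals $\phi^*(e^{\epsilon v})^*(\tau+\epsilon\kappa)$ and $Q$ equals $(e^{\epsilon v})_*\phi_*(\tau+\epsilon\kappa)$. Differentiating by \eqref{eq:Liedef} gives \eqref{eq:DP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Fix $s$ and write $\eta_t=\eta_{ts}$. Read \eqref{eq:flow} as an equation in $\cE$ (Lemma \ref{lem:flow}). Then $(\eta,\tau)$ is a path in $\cU\times\cT$ that starts from $(\mathrm{id},\tau_s)$ and satisfies
\[
\rmd(\eta,\tau)=(u\circ\eta,\pi)\,\rmd t+(\xi\circ\eta,\gamma)\,\rmd\bZ .
\]
Apply Lemma \ref{lem:chain} to $P$ and to $Q$. By \eqref{eq:DP}, the results are \eqref{eq:pull} and \eqref{eq:push}, with controlled integrands.

By the same lemma, the $i$-th Gubinelli derivative of the $j$-th integrand is its $\epsilon$-derivative along the curve $(e^{\epsilon\xi_i}\circ\eta,\ \tau+\epsilon\gamma_i,\ \gamma_j+\epsilon\gamma'_{ij})$, on which \eqref{eq:DP} remains valid. For \eqref{eq:pull} and \eqref{eq:push} this gives, respectively,
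\begin{equation}\label{eq:Gub}
\begin{gathered}
\eta^*\big(\gamma'_{ij}+\Lie_{\xi_j}\gamma_i+\Lie_{\xi_i}(\gamma_j+\Lie_{\xi_j}\tau)\big),\\
\eta_*\gamma'_{ij}-\Lie_{\xi_i}\eta_*\gamma_j-\Lie_{\xi_j}\big(\eta_*\gamma_i-\Lie_{\xi_i}\eta_*\tau\big).
\end{gathered}
\end{equation}
In particular, the integrals do not depend on the embedding or on $\rho$.
\end{proof}

\subsection{The fundamental lemma of the calculus of rough variations}

The next lemma replaces that of \cite[Appendix B.3]{CHLN}. Following du Bois-Reymond, we integrate the coefficients instead of localizing the test function.

\begin{lemma}\label{lem:fund}
Let $\langle\cdot,\cdot\rangle:F\times E\to\R$ be a continuous bilinear pairing of Fr\'echet spaces that separates the points of $F$. For $y,b\in C_T(F)$, $\sigma\in\cD(F^K)$ and $w\in C_T^\infty(E)$, put
\[
\Lambda[y,b,\sigma](w)=\int_0^T\big(\langle y,\dot w\rangle+\langle b,w\rangle\big)\,\rmd t+\int_0^T\langle\sigma,w\rangle\,\rmd\bZ-\langle y,w\rangle\Big|_0^T .
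\]
If $\rmd y=b\,\rmd t+\sigma\,\rmd\bZ$, then $\Lambda[y,b,\sigma]=0$. Conversely, this equation holds if $\Lambda[y,b,\sigma](w)=0$ for all $w$ with $w_0=w_T=0$.
\end{lemma}
\begin{proof}
Let $I_t=\int_0^tb\,\rmd r+\int_0^t\sigma\,\rmd\bZ$. Lemma \ref{lem:chain}, applied to $\langle I,w\rangle$, says that $\Lambda[I,b,\sigma]=0$. Subtracting,
\[
\Lambda[y,b,\sigma](w)=\int_0^T\langle y-I,\dot w\rangle\,\rmd t-\langle y-I,w\rangle\Big|_0^T .
\]
This vanishes when $y-I$ is constant. For the converse, take $w_t=\varphi(t)e$ with $\varphi\in C_c^\infty(0,T)$ and $e\in E$. The continuous function $\langle y-I,e\rangle$ has zero distributional derivative, so it is constant.
\end{proof}

The drift $b$ enters only through a classical integration by parts. The lemma therefore also holds if merely $(t,e)\mapsto\langle b_t,e\rangle$ is continuous and $\int b\,\rmd t$ is understood weakly.

Both proofs below use the following consequence of Assumption \ref{asm}. By density and a diagonal argument, $\langle\lu,\dl u\rangle$ and $\langle\la,\dl a\rangle$ are continuous in $(u,a)$. By the Banach--Steinhaus theorem, they are then jointly continuous in $(u,a)$ and the smooth directions. Hence $\int_0^T\ell\,\rmd t$ may be differentiated under the integral sign along our variations.

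\subsection{Proof of the Clebsch principle, Theorem \ref{thm:Clebsch}}\label{proof:Clebsch}
\begin{proof}
We compute the first variation as in \cite{Holm,CHLN}. The constraint term is a polynomial in $\epsilon$, and summation by parts gives $\int_0^T\langle\dl\lambda,\rmd a\rangle=\langle\dl\lambda,a\rangle|_0^T-\int_0^T\langle\partial_t\dl\lambda,a\rangle\,\rmd t$. The first variation is therefore
\[
\int_0^T\langle m-\lambda\diamond a,\dl u\rangle\,\rmd t+\Lambda\Big[\lambda,\ \Lie_u^*\lambda+\la,\ \Lie_\xi^*\lambda\Big](\dl a)-\Lambda\big[a,-\Lie_ua,-\Lie_\xi a\big](\dl\lambda).
\]
The three directions are independent. By Lemma \ref{lem:fund}, the triple is critical if and only if \eqref{eq:Clebsch} holds.

It remains to see that \eqref{eq:Clebsch} implies \eqref{eq:mom}. Lemma \ref{lem:chain}, applied to the bilinear map $\diamond$, gives
\[
\rmd m=\Big(\la\diamond a+\Lie_u^*\lambda\diamond a-\lambda\diamond\Lie_ua\Big)\rmd t+\big(\Lie_\xi^*\lambda\diamond a-\lambda\diamond\Lie_\xi a\big)\,\rmd\bZ,
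\]
which is \eqref{eq:mom} by \eqref{eq:equiv}. Finally, \eqref{eq:equiv} holds for smooth fields because, for every smooth vector field $w$,
\[
\langle\lambda\diamond\Lie_va-\Lie_v^*\lambda\diamond a,w\rangle=\langle\lambda,[\Lie_v,\Lie_w]a\rangle=-\langle\lambda\diamond a,[v,w]\rangle=\langle\Lie_v(\lambda\diamond a),w\rangle.\qedhere
\]
\end{proof}

\subsection{Proof of the Hamilton--Pontryagin principle, Theorem \ref{thm:HP}}\label{proof:HP}
\begin{proof}
As in \cite{CHLN}, we first identify the varied flow. Formula \eqref{eq:pull}, applied to the $N$ scalar components of $\psi^\epsilon$, shows that $\psi^\epsilon\circ\eta$ is a rough flow with coefficients $(\epsilon\dot w+\psi^\epsilon_*v,\ \psi^\epsilon_*\sigma)$. It carries $a_0$ to $\psi_*^\epsilon a$. By \eqref{eq:psi} we have $\partial_\epsilon\psi^\epsilon|_{\epsilon=0}=w$. By \eqref{eq:DP}, the variations of $v$, $\sigma$ and $a$ are then $\dot w+[v,w]$, $[\sigma,w]$ and $-\Lie_wa$.

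By \eqref{eq:sew}, the map $\sigma\mapsto\int_0^T\langle\lambda,\sigma\rangle\,\rmd\bZ$ is linear and continuous on $C_T^\infty(\fX^K)$, so it commutes with $\partial_\epsilon$. The first variation is thus the sum of the three independent terms
\begin{gather*}
\int_0^T\langle m-\lambda,\dl u\rangle\,\rmd t,\qquad\qquad \Lambda[0,v-u,\sigma-\xi](\dl\lambda),\\
\int_0^T\Big(\langle\lambda,\dot w+[v,w]\rangle+\Big\langle\la\diamond a,w\Big\rangle\Big)\rmd t+\int_0^T\langle\lambda,[\sigma,w]\rangle\,\rmd\bZ .
\end{gather*}
The first vanishes identically if and only if $m=\lambda$. By Lemma \ref{lem:fund} and true roughness, the second vanishes identically if and only if $(v,\sigma)=(u,\xi)$, which is equivalent to the equation for $\eta$. In that case the equation for $a$ is \eqref{eq:push} with $\pi=0$ and $\gamma=0$, and the third term equals
\[
\Lambda\Big[\lambda,\ \la\diamond a-\Lie_u\lambda,\ -\Lie_\xi\lambda\Big](w).
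\]
By Lemma \ref{lem:fund}, with the drift integrated weakly, this vanishes for all admissible $w$ if and only if $\lambda=m$ solves \eqref{eq:mom}.
\end{proof}

\appendix

\section{Notation and background}\label{app:notation}

\subsection{Geometric rough paths}

For a Fr\'echet space $E$, let $C_T(E)$, $C_T^\alpha(E)$ and $C^\infty_T(E)$ denote the continuous, $\alpha$-H\"older and smooth paths on $[0,T]$. Put $\delta Y_{st}=Y_t-Y_s$ and $h=t-s\ge0$. The symbols $O$ and $o$ refer to $h\to0$, uniformly in $s$, in each continuous seminorm. Repeated indices $i,j\in\{1,\dots,K\}$ are summed.

Let $\alpha\in(\frac13,\frac12]$. A geometric rough path $\bZ=(Z,\ZZ)$ satisfies $\delta Z_{st}=O(h^\alpha)$, $\ZZ_{st}=O(h^{2\alpha})$, and
\begin{equation}\label{eq:geom}
\ZZ^{ij}_{st}-\ZZ^{ij}_{sr}-\ZZ^{ij}_{rt}=\delta Z^i_{sr}\delta Z^j_{rt},\qquad \ZZ^{ij}_{st}+\ZZ^{ji}_{st}=\delta Z^i_{st}\delta Z^j_{st}.
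\end{equation}
A path $Y\in C_T^\alpha(E)$ is \emph{controlled}, with Gubinelli derivative $Y'\in C_T^\alpha(E^K)$, if
\[
R^Y_{st}:=\delta Y_{st}-Y'_{i,s}\delta Z^i_{st}=O(h^{2\alpha}).
\]
Such pairs form the space $\cD(E)$. Paths that are smooth in time carry the derivative $0$.

For $\sigma\in\cD(E^K)$ write $\sigma'_{ij}=(\sigma_j)'_i$. Gubinelli's theorem (\cite{Gub}, \cite[Theorem 4.10]{FH}), applied to each continuous seminorm $p$, states that the Riemann sums of $\sigma_{j,s}\delta Z^j_{st}+\sigma'_{ij,s}\ZZ^{ij}_{st}$ converge, and that their limit satisfies
\begin{equation}\label{eq:sew}
p\Big(\int_s^t\sigma\,\rmd\bZ-\sigma_{j,s}\delta Z^j_{st}-\sigma'_{ij,s}\ZZ^{ij}_{st}\Big)\le C\big([R^\sigma]_{2\alpha,p}+[\sigma']_{\alpha,p}\big)h^{3\alpha}.
\end{equation}
The brackets denote H\"older constants on $[s,t]$, and $C$ depends only on $\alpha$ and $\bZ$. The integral commutes with continuous linear maps. Likewise, $\int\langle\lambda,\rmd a\rangle$ is the limit of the Riemann sums of $\langle\lambda_s,\delta a_{st}\rangle+\langle\lambda'_{i,s},a'_{j,s}\rangle\ZZ^{ij}_{st}$.

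We write $\rmd Y=b\,\rmd t+\sigma\,\rmd\bZ$ for the corresponding integral equation, with $b$ continuous and $\sigma$ controlled. Such a path $Y$ is controlled with $Y'=\sigma$, and by \eqref{eq:sew},
\begin{equation}\label{eq:exp}
\delta Y_{st}=b_s\,h+\sigma_{j,s}\delta Z^j_{st}+\sigma'_{ij,s}\ZZ^{ij}_{st}+o(h).
\end{equation}
For $\alpha>\frac12$, ``controlled'' means $\alpha$-H\"older and Gubinelli derivatives are omitted. The integral is then Young's, and \eqref{eq:exp} holds without the $\ZZ$ term \cite[Section 4.1]{FH}.

The path $\bZ$ is \emph{truly rough} if, for $s$ in a dense set, $\limsup_{t\downarrow s}|c\cdot\delta Z_{st}|/h^{2\alpha}=\infty$ for every nonzero $c\in\R^K$. In that case Gubinelli derivatives are unique, and $\rmd Y=b\,\rmd t+\sigma\,\rmd\bZ$ determines $b$ and $\sigma$ \cite[Proposition 6.4, Theorem 6.5]{FH}. Both facts pass to Fr\'echet spaces by applying linear functionals. They are used only for Theorem \ref{thm:HP}.\footnote{The definition printed in \cite{CHLN} omits the direction $c$. We use that of \cite{FH}, under which the uniqueness theorem quoted in \cite{CHLN} holds.}

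\subsection{Differential calculus and geometry}

A map $\Phi$ from an open set $U\subset E$ to a Fr\'echet space is \emph{smooth} if it is continuous and each iterated directional derivative $D^n\Phi(y)(e_1,\dots,e_n)$ exists and is continuous on $U\times E^n$. These derivatives are symmetric and multilinear. The usual rule for differentiating compositions holds, as does Taylor's formula with integral remainder \cite[Part I, Section 3]{Ham}. Continuous bilinear maps are smooth.

The Lie derivative along a vector field $v$ with flow $e^{\epsilon v}$ is
\begin{equation}\label{eq:Liedef}
\Lie_v\tau=\frac{d}{d\epsilon}\Big|_{\epsilon=0}(e^{\epsilon v})^*\tau=-\frac{d}{d\epsilon}\Big|_{\epsilon=0}(e^{\epsilon v})_*\tau .
\end{equation}
It satisfies $\Lie_vw=[v,w]$ and $[\Lie_v,\Lie_w]=\Lie_{[v,w]}$. By Stokes' theorem, $\langle\Lie_vm,w\rangle=-\langle m,[v,w]\rangle$ for one-form densities $m$.

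\section{The flow equation in the smooth topology}\label{app:flow}

In \cite{CHLN} the flow equation is available from the outset as an identity between smooth functions on $M$. Indeed, \eqref{eq:flowE} below is their equation (3.1) for the coordinate functions of $\R^N$. So as not to borrow this, we check that it follows from the pointwise equation \eqref{eq:flow}. The check uses Lemmas \ref{lem:chain} and \ref{lem:action}, but not Theorem \ref{thm:Lie}.

\begin{lemma}\label{lem:flow}
A rough flow $\eta_t$, started at any fixed time, is controlled in $\cE=C^\infty(M;\R^N)$ and satisfies there
\begin{equation}\label{eq:flowE}
\rmd\eta=u\circ\eta\,\rmd t+\xi\circ\eta\,\rmd\bZ .
\end{equation}
\end{lemma}
\begin{proof}
Composition is the scalar case of the smooth map $P$. Hence $u\circ\eta$ and $\xi\circ\eta$ are $\alpha$-H\"older in $\cE$, and $\xi\circ\eta$ is controlled as soon as $\eta$ is controlled with derivative $\xi\circ\eta$. In that case the integrals in \eqref{eq:flowE} exist in $\cE$ and commute with evaluation at points, so \eqref{eq:flowE} follows from \eqref{eq:flow}. This settles the case $\alpha>\frac12$.

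Let $\alpha\le\frac12$, and put $R_{st}=\delta\eta_{st}-(\xi_{j,s}\circ\eta_s)\delta Z^j_{st}$, which is $O(h^\alpha)$ in $\cE$. Each trajectory is controlled, so $B_X=\sup_{0<h\le h_0}|R_{st}(X)|/h^{2\alpha}$ is finite for every $X\in M$. Extend $\xi$ smoothly to $\R^N$ with compact support. By Taylor's formula, the remainder of $\xi(\eta X)$ is at most $C(1+B_X)h^{2\alpha}$ for $h\le h_0$, and its Gubinelli derivative has H\"older constant at most $C$. Here and below, $C$ is independent of $X$ and $h_0$. Then \eqref{eq:flow} and \eqref{eq:sew} give
\[
B_X\le C+C(1+B_X)h_0^\alpha .
\]
Choosing $h_0$ small, we obtain $\|R_{st}\|_{C^0}=O(h^{2\alpha})$.

Fix $\beta\in(\frac13,\alpha)$. The interpolation inequality $\|R\|_{C^n}\le C_{n,\nu}\|R\|_{C^0}^{1-n/\nu}\|R\|_{C^\nu}^{n/\nu}$, with $\nu$ large, shows that $R_{st}=O(h^{2\beta})$ in $\cE$. Thus $\eta$ is controlled when $\bZ$ is regarded as a $\beta$-H\"older rough path, and \eqref{eq:flowE} follows. Finally, \eqref{eq:flowE} and \eqref{eq:sew} with index $\beta$ give $R_{st}=O(h^{2\alpha})+O(h^{3\beta})=O(h^{2\alpha})$ in $\cE$.
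\end{proof}

\end{document}
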